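\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Cow}{\mathrm{Cow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
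\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{On global uniqueness in the passive inverse problem\\
for the time-harmonic equations of stellar oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Helioseismology seeks to infer the interior of the Sun from correlations of its randomly excited oscillations.
The existing uniqueness theorems for this problem concern scalar substitutes for the governing equations.
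We prove uniqueness for the full damped equations of stellar oscillations in $\R^3$, with flows, rotation, buoyancy and self-gravitation.
Let the atmosphere be known and let the damping follow a power law in the frequency with exponent $\alpha>0$, $\alpha\neq1$.
Then the cross-covariance of the line-of-sight displacement on two arbitrarily small surface patches with different levels of excitation, in an arbitrarily narrow frequency band, determines the density, the flow, the damping and the source strength.
For a star in equilibrium whose density is nowhere locally constant it also determines the pressure and the sound speed.
The background is assumed to be smooth and subsonic, but no symmetry, no closeness to a reference model and no condition on the acoustic rays is required.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The subject of this article is the inverse problem for the damped time-harmonic equations of stellar oscillations \cite{LBO,HH,Halla}
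\begin{subequations}\label{eq:PDE}
\begin{align}
\begin{split}
-\nabla\big(\rho c^2\div\bu+\nabla p\cdot\bu\big)+\nabla p\div\bu+\big(\hess(p)-\rho\hess(\phi)\big)\bu\quad&\\
-\rho\nabla\psi-\rho(\omega+i\partial_\bb+i\Omega\times)^2\bu-i\omega^{1+\alpha}\gamma\rho\bu&=\rho\bff\quad\text{in }\R^3,
\end{split}\\
-\Delta\psi+4\pi G\div(\rho\bu)&=0\quad\ \ \text{in }\R^3.
\end{align}
\end{subequations}
They describe the displacement $\bu$ and the perturbation $\psi$ of the gravitational potential which a force $\bff$ of frequency $\omega>0$ produces, seen from a frame with angular velocity $\Omega\in\R^3$.
The star enters through its density $\rho$, sound speed $c$, pressure $p$, gravitational potential $\phi$ and flow $\bb$.
We write $\partial_\bb=\bb\cdot\nabla$, and $G>0$ is the gravitational constant.
The damping coefficient at frequency $\omega$ is $\omega^\alpha\gamma(\bx)$.
Such power laws are customary in helioseismology, where e.g.\ $\alpha=5.77$ is used \cite{Gizon}.
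A stationary background satisfies $\div(\rho\bb)=0$, $-\Delta\phi=4\pi G\rho$ and the momentum balance
\begin{align}\label{eq:balance}
\rho^{-1}\nabla p=\nabla\phi-\partial_\bb\bb-2\Omega\times\bb-\Omega\times(\Omega\times\bx).
\end{align}
In the Sun the force $\bff$ is generated by turbulent convection and cannot be controlled.
It is modeled as a spatially uncorrelated random field of unknown strength $\Sigma(\bx)$.
Doppler measurements provide the component of $\bu$ along the line of sight $\bl$ near the surface, and hence the cross-covariance
\begin{align}\label{eq:data}
\mathbb{E}\big[\,\bl\cdot\bu(\bx)\;\ol{\bl\cdot\bu(\by)}\,\big].
\end{align}
The basic question of local helioseismology is whether these data determine the interior of the star.

The well-posedness of \eqref{eq:PDE} was established by Halla and Hohage \cite{HH} in bounded domains and by Halla \cite{Halla} in $\R^3$.
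The latter result is our starting point, since it gives a meaning to \eqref{eq:data}.
Uniqueness in the inverse problem has been studied for scalar wave equations, which replace \eqref{eq:PDE} when gravity and several other terms are neglected \cite{Gizon}.
Agaltsov, Hohage and Novikov \cite{AHN} determine spherically symmetric $c$, $\rho$ and $\gamma$, without flow, from data at two heights and two frequencies.
M\"uller and Hohage \cite{MH} show that covariances on two hypersurfaces yield the Dirichlet-to-Neumann map even if the interior source strength is unknown, and so reduce the passive problem to Calder\'on's problem.
For scalar models with flows see \cite{AN} and the results on passive imaging announced in \cite{Waves}.
For a vectorial system with self-gravitation, but without flow, rotation and damping, Bhattacharyya, de Hoop and Katsnelson \cite{BHK} recover piecewise smooth $c$ and $\rho$ from active exterior measurements under a convex foliation condition.
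We know of no uniqueness result for \eqref{eq:PDE} itself, even for active measurements.
The system is not elliptic, and in the presence of a flow no reduction to a scalar equation is available.
Moreover, self-gravitation destroys the finite speed of propagation on which the boundary control method rests.

Our main result is Theorem~\ref{thm:main}.
Let $\alpha>0$, $\alpha\neq1$, and let the atmosphere be known.
Suppose that \eqref{eq:data} is given on two arbitrarily small spherical patches with different levels of excitation, e.g.\ at two heights, and for an arbitrarily short interval of frequencies in the range covered by \cite{Halla}.
Then $\rho$, $\phi$, $\bb$, $\gamma$ and $\Sigma$ are uniquely determined.
If \eqref{eq:balance} holds in the interior and $\rho$ is not constant on any open set, then so are $p$ and $c$.
There is no gauge freedom and no assumption of symmetry, and the acoustic rays may be trapped.
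A second result, Theorem~\ref{thm:green}, concerns one component of the Green's function on a small ball.
There the background needs to be known in that ball only, and the frequency independent case $\alpha=0$ is included.

The key observation is that self-gravitation can be used as the probe.
Gravity acts instantaneously, so at high frequencies the response to a localized smooth force has an expansion in powers of $\omega$ whose coefficients are spread over the whole star.
Where the expansions of two stars first differ we obtain an integral identity for products of harmonic functions.
This gives $\rho$, $\gamma$ and $\bb$.
The sound speed is harder to reach, because a harmonic gradient field does not compress the fluid.
Compression arises only at lower order, through the gradient of $\gamma$, the shear of $\bb$ and the tidal field of the star.
This leads to anisotropic linearized Calder\'on problems, which have large kernels \cite{CF}.
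We show in Lemma~\ref{lem:rankone} that these kernels contain no tensor field of rank one, and in Lemma~\ref{lem:nondeg} that the three mechanisms can fail together on an open set only if $\rho$ is locally constant there.

Several of our tools have precedents.
The instantaneous action of gravity was used for an inverse source problem in \cite{BHFV}.
Lavrent'ev \cite{Lav} reduced a coefficient problem to products of Newtonian kernels by an expansion at low frequencies.
The complex null vectors in Section~\ref{sec:harmonic} are those of Calder\'on \cite{Cal}.
The unique continuation of Riesz potentials goes back to \cite{Riesz} and is the basis of the fractional Calder\'on problem \cite{GSU}.
Lemma~\ref{lem:rankone} is in the spirit of the Cordes condition \cite{Cordes}.
Two observation surfaces are used in \cite{AHN}, and in \cite{MH} they serve, as here, to eliminate unknown sources.

We proceed as follows.
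Section~\ref{sec:preliminaries} contains the assumptions, the forward problem and the high frequency expansion.
In Section~\ref{sec:harmonic} we prove the results on harmonic functions, and in Section~\ref{sec:green} we determine the star from its Green's operator.
Section~\ref{sec:atmosphere} provides the estimates which allow us to restrict the expansion to surfaces.
The passive problem is solved in Section~\ref{sec:passive}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic assumptions}\label{subsec:assumptions}

Let $B_r:=\{\bx\in\R^3\colon|\bx|<r\}$.
Function spaces and integrals are over $\R^3$ unless stated otherwise, and we use the same symbols for scalar and vectorial spaces.
Let $H^\infty:=\bigcap_kH^k$, and let $C_b^\infty$ consist of the smooth functions which are bounded together with each of their derivatives.
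The products $\bu\cdot\bv$ and $A:B=\sum A_{jk}B_{jk}$ are bilinear, $|A|$ is the Frobenius norm, $\sym A$ is the symmetric part of $A$, and $A^\circ:=A-\frac13(\tr A)I$.
The Fourier transform is $\hat t(\xi)=\int e^{-i\xi\cdot\bx}t(\bx)\dd\bx$.
Throughout we fix $\Omega\in\R^3$, a unit vector $\bl\in\R^3$ and an exponent
\begin{align*}
\alpha\geq0,\qquad\alpha\neq1.
\end{align*}

\begin{definition}\label{def:model}
A \emph{model} is a tuple $(\rho,c,p,\phi,\bb,\gamma,\Sigma)$ of real smooth functions on $\R^3$ such that
\begin{enumerate}[(i)]
\item $\rho>0$, $\rho\in L^1$ and $\phi=G|\cdot|^{-1}*\rho$,
\item $\nabla\log\rho$, $\bg:=\rho^{-1}\nabla p$, $c$, $\gamma$ and $\Sigma$ belong to $C_b^\infty$, with $\inf c>0$, $\inf\gamma>0$ and $\Sigma\geq0$,
\item $\bb$ has compact support, $\div(\rho\bb)=0$ and $|\bb|<c$.
\end{enumerate}
\end{definition}

Exponentially decaying atmospheres are admitted.
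The assumptions imply $\rho\in L^\infty$ and $|\partial^\beta\rho|\lesssim\rho$ for each $\beta$.
Hence $\rho$ and $\hess(\phi)$ belong to $H^\infty\subset C_b^\infty$, and the symmetric matrix
\begin{align*}
\Lambda:=\hess(\phi)-\rho^{-1}\hess(p)+c^{-2}\bg\otimes\bg
\end{align*}
belongs to $C_b^\infty$.
The balance \eqref{eq:balance} is imposed only where we say so.
Two models are distinguished by indices $1,2$, which we omit for quantities known to coincide.

\subsection{The forward problem}\label{subsec:forward}

Let $L^2_\rho$ be the space with scalar product $\langle\bu,\bv\rangle=\int\rho\,\bu\cdot\ol\bv\dd\bx$, and let $\Pi=\nabla\Delta^{-1}\div$ be the orthogonal projection of $L^2$ onto the gradient fields.
We set
\begin{gather*}
m:=-\omega^2-i\omega^{1+\alpha}\gamma,\qquad J:=\partial_\bb+\Omega\times,\qquad K\bu:=4\pi G\,\Pi(\rho\bu),\\
L\bu:=-\rho^{-1}\nabla(\rho c^2\div\bu)+\bg\div\bu-\textstyle\sum_kg_k\nabla u_k-\hess(\phi)\bu.
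\end{gather*}
Then $\nabla\psi=K\bu$, and \eqref{eq:PDE} becomes $P\bu=\bff$ with
\begin{align*}
P:=P_\Cow-K,\qquad P_\Cow:=m-2i\omega J+J^2+L.
\end{align*}
The differential operator $P_\Cow$ is the Cowling approximation of $P$.
Although $K$ is non-local, it satisfies the local identities
\begin{align}\label{eq:K}
\curl K\bu=0,\qquad\div K\bu=4\pi G\div(\rho\bu).
\end{align}

We use the following result \cite[Theorem~4.3]{Halla}, whose standing assumptions hold for every model.
Consider the variational formulation of \eqref{eq:PDE} for pairs $(\bu,\psi)$ with $\bu,\div\bu,\partial_\bb\bu\in L^2_\rho$ and $\nabla\psi\in L^2$, where $\psi$ is taken modulo constants.
The associated operator is bijective if $\|c^{-1}\bb\|_{L^\infty}^2<(1+\tan^2\theta)^{-1}$.
Here $\theta$ is an angle defined in \cite{Halla}, which satisfies $0\leq\tan\theta\leq\|\Lambda\|_{L^\infty}/(\omega^{1+\alpha}\inf\gamma)$.
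Consequently there is $\omega_0\geq0$ such that the operator is bijective for all $\omega>\omega_0$, and for $\bb=0$ one can take $\omega_0=0$.
We fix any such $\omega_0$, common to the models under consideration.
A \emph{frequency set} is a subset of $(\omega_0,\infty)$ which is unbounded or has an accumulation point in $(\omega_0,\infty)$, e.g.\ an open interval.

For $\omega>\omega_0$ let $R(\omega)\colon L^2_\rho\to L^2_\rho$, $\bff\mapsto\bu$, be the Green's operator.
The sesquilinear form is holomorphic in $\omega$, so $R$ extends holomorphically to a complex neighborhood of $(\omega_0,\infty)$.
Testing with $(\bu,\psi)$ and taking the imaginary part yields
\begin{align}\label{eq:resolvent}
\|R(\omega)\bff\|_{L^2_\rho}\leq(\omega^{1+\alpha}\inf\gamma)^{-1}\|\bff\|_{L^2_\rho},\qquad\omega>\omega_0.
\end{align}
A prime on an operator refers to the \emph{reversed} model, in which $(\bb,\Omega)$ is replaced by $(-\bb,-\Omega)$.
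With respect to the bilinear form $\int\rho\,\bu\cdot\bv\dd\bx$ the operators $L$ and $K$ are symmetric and $J$ is antisymmetric.
Thus $P'$, $P'_\Cow$ and $R'$ are the transposes of $P$, $P_\Cow$ and $R$, and the $L^2_\rho$-adjoint of $R$ is $R^*\bff=\ol{R'\ol\bff}$.

As in \cite{Gizon} the sources are spatially uncorrelated: their covariance operator on $L^2_\rho$ is the multiplication by $\Sigma$.
A known non-zero factor depending on $\omega$ would make no difference.
The covariance operator of $\bu$ is then
\begin{align*}
C(\omega):=R(\omega)\,\Sigma\,R(\omega)^*.
\end{align*}
Let $\cC(\bx,\by;\omega)$ be its Schwartz kernel with respect to the measure $\rho(\by)\dd\by$.
The data \eqref{eq:data} are $\bl\cdot\cC(\bx,\by;\omega)\bl$.
Their pointwise meaning is provided by Lemma~\ref{lem:kernel}.

\subsection{The high frequency expansion}\label{subsec:series}

By a \emph{series} we mean a formal sum $y=\sum_{\lambda\in\R}\omega^{-\lambda}y_\lambda$ in which, for each $N$, only finitely many coefficients $y_\lambda$ with $\lambda\leq N$ are non-zero.
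We write $y=O(\omega^{-\mu})$ if $y_\lambda=0$ for $\lambda<\mu$, and $y=o(\omega^{-\mu})$ if also $y_\mu=0$.
Such a relation holds in an open set if it holds for the restrictions of the coefficients.
Products, derivatives and integrals are taken term by term.
In particular, these $O$- and $o$-relations may be differentiated.
Let
\begin{align*}
(\tau,\eps,a):=\begin{cases}(2,\,-1,\,1)&\text{if }\alpha<1,\\(1+\alpha,\,i,\,\gamma^{-1})&\text{if }\alpha>1.\end{cases}
\end{align*}
The geometric series gives $m^{-1}=\omega^{-\tau}(\eps a+o(1))$, with coefficients in $C_b^\infty$.

Let $\cA$ be the algebra generated by $\Pi$ and the matrix differential operators with coefficients in $C_b^\infty$.
Each of its elements is bounded from $H^{k+n}$ to $H^k$ for some $n$ and all $k\in\mathbb Z$.
We regard $P$ as a series with coefficients in $\cA$.
Since $P-m=O(\omega)$ and $\tau\geq2$, it has the two-sided inverse
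\begin{align}\label{eq:neumann}
\sR:=\sum_{k\geq0}\big(m^{-1}(m-P)\big)^km^{-1}=\omega^{-\tau}(\eps a+o(1)).
\end{align}
In the same way we define the inverses $\sR'$, $\sR^*$, $\sR_\Cow$ of $P'$, $P^*$, $P_\Cow$, and we set $\sC:=\sR\Sigma\sR^*$.
The rules for transposes and adjoints hold for these series on $H^\infty$.
The coefficients of $\sR_\Cow$ are differential operators which depend locally on the model.

\begin{lemma}\label{lem:expansion}
For each $N$ there is $k$ such that
\begin{align*}
\Big\|R(\omega)\bff-\sum_{\lambda<N}\omega^{-\lambda}\sR_\lambda\bff\Big\|_{L^2_\rho}&\lesssim\omega^{-N}\|\bff\|_{H^k},\\
\Big|\Big\langle C(\omega)\bff-\sum_{\lambda<N}\omega^{-\lambda}\sC_\lambda\bff,\bff'\Big\rangle\Big|&\lesssim\omega^{-N}\|\bff\|_{H^k}\|\bff'\|_{H^k}
\end{align*}
for all $\bff,\bff'\in H^\infty$ and $\omega\geq\omega_0+1$.
\end{lemma}
\begin{proof}
Let $\bv:=\sum_{\lambda<N+\tau}\omega^{-\lambda}\sR_\lambda\bff\in H^\infty$.
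Then $\bv$ and the potential of $K\bv$ solve the variational problem with right-hand side $P\bv$.
Indeed, by a cut-off argument it suffices to use compactly supported test displacements, for which we may integrate by parts.
Thus $R(\omega)\bff-\bv=R(\omega)(\bff-P\bv)$.
Because $P=O(\omega^\tau)$ and $P\sR$ is the identity, $\bff-P\bv$ is a finite sum of terms $\omega^{-\lambda}T\bff$ with $\lambda\geq N$ and $T\in\cA$.
The first estimate now follows from \eqref{eq:resolvent}.
Applied to the reversed model it gives the expansion of $R^*$, which we insert into $\langle C\bff,\bff'\rangle=\langle\Sigma R^*\bff,R^*\bff'\rangle$.
\end{proof}

\section{Products of harmonic functions}\label{sec:harmonic}

Let $U$ be an open ball and $\Phi(\bx):=|\bx|^{-1}$.
Our probes will be the dipole potentials
\begin{align*}
\cH:=\{\partial_{\bl}\Phi*\varphi\colon\varphi\in C_0^\infty(U)\},
\end{align*}
which are harmonic outside $\supp\varphi$.
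For $\xi\in\R^3\setminus\{0\}$ let $\mathbb S_\xi$ be the circle of all $\eta\in\R^3$ with $\eta\cdot\xi=0$ and $|\eta|=|\xi|/2$.
For $\eta\in\mathbb S_\xi$ the vectors $\zeta_\pm:=\pm\eta-i\xi/2$ satisfy
\begin{align*}
\zeta_\pm\cdot\zeta_\pm=0,\qquad\zeta_++\zeta_-=-i\xi,\qquad\zeta_+\cdot\zeta_-=-|\xi|^2/2,\qquad\zeta_-=-\ol{\zeta_+}.
\end{align*}

\begin{lemma}\label{lem:mean}
For each polynomial $w(\zeta,\zeta')$ on $\mathbb C^3\times\mathbb C^3$ there is a unique polynomial $Ew$ on $\mathbb C^3$ with
\begin{align}\label{eq:E}
w(\partial_\bx,\partial_\by)\Phi(\bx)\Phi(\by)\big|_{\by=\bx}=(Ew)(\partial)\,|\bx|^{-2},\qquad\bx\neq0.
\end{align}
The value $(Ew)(-i\xi)$ is the mean of $w(\zeta_+,\zeta_-)$ over $\eta\in\mathbb S_\xi$.
\end{lemma}
\begin{proof}
Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ in three variables.
If $w$ is homogeneous of degree $n$, the left-hand side of \eqref{eq:E} lies in $|\bx|^{-2n-2}\mathcal P_n$.
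The map $v\mapsto v(\partial)|\bx|^{-2}$ sends $\mathcal P_n$ into the same space.
If the distribution $v(\partial)|\bx|^{-2}$ is supported in the origin, then $v(i\xi)/|\xi|$ is a polynomial and so $v=0$.
The map is therefore injective, and hence bijective.
This defines $E$.

By uniqueness $E$ is linear, commutes with rotations, satisfies $E1=1$ and annihilates all multiples of $\zeta\cdot\zeta$ and $\zeta'\cdot\zeta'$.
By the product rule it turns multiplication by $\zeta_j+\zeta'_j$ into multiplication by the $j$-th variable.
Hence the functional $w\mapsto(Ew)(-i\xi)$ vanishes on the ideal generated by $\zeta\cdot\zeta$, $\zeta'\cdot\zeta'$ and the components of $\zeta+\zeta'+i\xi$.
In the variable $\eta=(\zeta-\zeta')/2$ the quotient by this ideal is $\mathbb C[\eta]/(\eta\cdot\xi,\ \eta\cdot\eta-|\xi|^2/4)$, the algebra of trigonometric polynomials on $\mathbb S_\xi$.
The mean is the only normalized rotation invariant functional on this algebra.
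\end{proof}

The next lemma allows us to substitute Calder\'on's exponentials $e^{\zeta_\pm\cdot\bx}$ for the elements of $\cH$, although the coefficients need not have compact support.

\begin{lemma}\label{lem:fourier}
Let finitely many functions $T_{\beta\beta'}\in L^2$ vanish in $U$, and assume that
\begin{align*}
\sum_{\beta,\beta'}\int T_{\beta\beta'}\,\partial^\beta h\,\partial^{\beta'}h'\dd\bx=0\quad\text{for all }h,h'\in\cH.
\end{align*}
Then $\sum\hat T_{\beta\beta'}(\xi)\,\zeta_+^\beta\zeta_-^{\beta'}=0$ for almost all $\xi$ and all $\eta\in\mathbb S_\xi$.
In particular, if $t\in L^2$ vanishes in $U$ and $\int t\,\nabla h\cdot\nabla h'\dd\bx=0$ for all $h,h'\in\cH$, then $t=0$.
\end{lemma}
\begin{proof}
The assumption means that
\begin{align*}
\sum\int T_{\beta\beta'}(\bz)\,(\partial^\beta\partial_{\bl}\Phi)(\bz-\bx)\,(\partial^{\beta'}\partial_{\bl}\Phi)(\bz-\by)\dd\bz=0,\qquad\bx,\by\in U.
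\end{align*}
Fix a multi-index $\nu$, apply $\partial_\bx^\nu$ and set $\by=\bx$.
Let $v_{\beta\beta'}:=E\big((\bl\cdot\zeta)(\bl\cdot\zeta')\zeta^{\nu+\beta}(\zeta')^{\beta'}\big)$ and $\Psi_s(\bz):=(|\bz|^2+s^2)^{-1}$.
By \eqref{eq:E} the function
\begin{align*}
V(\bx,s):=\sum\int T_{\beta\beta'}(\bz)\,\big(v_{\beta\beta'}(\partial)\Psi_s\big)(\bz-\bx)\dd\bz
\end{align*}
vanishes on $U\times\{0\}$.
It is even in $s$ and harmonic in the connected open set $\{s\neq0\}\cup(U\times\{0\})\subset\R^4$.
So its Cauchy data on $U\times\{0\}$ vanish, and $V=0$.
For $s>0$ we have $v_{\beta\beta'}(\partial)\Psi_s\in L^1$ and $\hat\Psi_s(\xi)=2\pi^2e^{-s|\xi|}/|\xi|$.
The Fourier transform in $\bx$ thus gives $\sum\hat T_{\beta\beta'}(\xi)v_{\beta\beta'}(-i\xi)=0$ almost everywhere.
By Lemma~\ref{lem:mean} the trigonometric polynomial $(\bl\cdot\zeta_+)(\bl\cdot\zeta_-)\sum\hat T_{\beta\beta'}(\xi)\zeta_+^\beta\zeta_-^{\beta'}$ has mean zero on $\mathbb S_\xi$ after multiplication by any $\zeta_+^\nu$.
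Hence it vanishes, and its first two factors have no zeros if $\bl\cdot\xi\neq0$.
The last claim follows from $\zeta_+\cdot\zeta_-\neq0$.
\end{proof}

For tensor valued coefficients the conclusion of Lemma~\ref{lem:fourier} has many solutions.
The following lemma excludes those of rank one.

\begin{lemma}\label{lem:rankone}
Let $q\in L^2\cap C^\infty$ vanish in $U$.
Let $\bv\in C_b^\infty$ be a real vector field and $S\in C_b^\infty$ a field of real symmetric trace-free matrices, with $|q||\bv||S|=0$ everywhere.
If
\begin{align*}
\int q\,\big[(\bv\cdot\nabla h)(\bv\cdot\nabla h')-(S:\hess h)(S:\hess h')\big]\dd\bx=0\quad\text{for all }h,h'\in\cH,
\end{align*}
then $q\bv=0$ and $qS=0$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:fourier} and take the mean over $\mathbb S_\xi$.
By Lemma~\ref{lem:mean} the result is $F_1=F_2$ with
\begin{align*}
F_1:=\sum E(\zeta_j\zeta'_k)(-\partial)(qv_jv_k),\qquad
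F_2:=\sum E(\zeta_j\zeta_k\zeta'_l\zeta'_n)(-\partial)(qS_{jk}S_{ln}).
\end{align*}
Now $F_1$ vanishes on the open set $\{qS\neq0\}$ and $F_2$ vanishes outside its closure.
By continuity $F_1=F_2=0$.
Let $\bn:=\xi/|\xi|$ and $\Theta:=(\bn\otimes\bn)^\circ$, so that $|\Theta|^2=2/3$.

\emph{The vector field.}
The mean of $(\bv\cdot\zeta_+)(\bv\cdot\zeta_-)=-|\bv\cdot\zeta_+|^2$ equals $-|\xi|^2/8$ times
\begin{align*}
|\bv|^2+(\bv\cdot\bn)^2=\tfrac43|\bv|^2+(\bv\otimes\bv)^\circ:\Theta.
\end{align*}
With $t:=q|\bv|^2$ and $T:=q(\bv\otimes\bv)^\circ$ the equation $F_1=0$ therefore reads $\frac43\hat t=-\hat T:\Theta$.
Since $|T|=\sqrt{2/3}\,|t|$ pointwise, Plancherel's theorem gives $\frac43\|t\|_{L^2}\leq\frac23\|t\|_{L^2}$.
Hence $q\bv=0$.

\emph{The matrix field.}
In an orthonormal basis with third vector $\bn$ we have $\zeta_+=\frac{|\xi|}2(\cos s,\sin s,-i)$ and
\begin{align*}
\frac{4\,\zeta_+\cdot S\zeta_+}{|\xi|^2}=-\tfrac32S_{33}+\tfrac12(S_{11}-S_{22})\cos2s+S_{12}\sin2s-2i(S_{13}\cos s+S_{23}\sin s).
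\end{align*}
Thus the mean of $(\zeta_+\cdot S\zeta_+)(\zeta_-\cdot S\zeta_-)=|\zeta_+\cdot S\zeta_+|^2$ equals $|\xi|^4/64$ times
\begin{align}\label{eq:quartic}
9S_{33}^2+\tfrac12(S_{11}-S_{22})^2+2S_{12}^2+8(S_{13}^2+S_{23}^2)=|S|^2+6|S\bn|^2+\tfrac32(\bn\cdot S\bn)^2.
\end{align}
On the five-dimensional space of symmetric trace-free matrices consider the operator $Z(S):=S\otimes S-\frac15|S|^2\operatorname{id}$.
It satisfies $Z(S):Z(\Theta)=(\bn\cdot S\bn)^2-\frac2{15}|S|^2$, so \eqref{eq:quartic} equals
\begin{align*}
\tfrac{16}5|S|^2+6\,(S^2)^\circ:\Theta+\tfrac32\,Z(S):Z(\Theta).
\end{align*}
We have $|Z(S)|=\sqrt{4/5}\,|S|^2$.
We also have $|(S^2)^\circ|=|S|^2/\sqrt6$, because $\tr S^4=\frac12(\tr S^2)^2$ for trace-free $3\times3$ matrices.
With $t:=q|S|^2$, the equation $F_2=0$ and Plancherel's theorem give, as before,
\begin{align*}
\tfrac{16}5\|t\|_{L^2}\leq\Big(6\cdot\tfrac1{\sqrt6}\cdot\sqrt{\tfrac23}+\tfrac32\cdot\tfrac45\cdot\tfrac23\Big)\|t\|_{L^2}=\tfrac{14}5\|t\|_{L^2}.
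\end{align*}
Hence $qS=0$.
\end{proof}

\section{Determination from the Green's operator}\label{sec:green}

In this section two models coincide outside an open set $D$, which may be unbounded, and $U$ is an open ball disjoint from $D$.
We draw consequences from the identity of series
\begin{align}\label{eq:H}
\bl\cdot(\sR_1-\sR_2)(\varphi\bl)=0\quad\text{in }U\quad\text{for all }\varphi\in C_0^\infty(U).
\end{align}
For $\bff=\varphi\bl$ and $\bff'=\varphi'\bl$ with $\varphi,\varphi'\in C_0^\infty(U)$ let
\begin{align*}
\bu:=\sR_1\bff,\qquad\bu':=\sR_2'\bff',\qquad\be:=K_1\bu,\qquad\be':=K_2\bu'.
\end{align*}
By \eqref{eq:neumann},
\begin{align}\label{eq:e}
\be=\eps\omega^{-\tau}\big(\nabla h+o(1)\big)\quad\text{with}\quad h=-G\,\partial_{\bl}\Phi*(\rho a\varphi).
\end{align}
Since $\bu=\sR_{\Cow,1}(\bff+\be)$ and $\sR_{\Cow,1}$ is local, it follows that
\begin{align}\label{eq:u}
\bu=\eps^2\omega^{-2\tau}\big(a_1\nabla h+o(1)\big)\quad\text{in }D.
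\end{align}
The same formulas hold for $\be'$ and $\bu'$, with $a_2$ and a potential $h'$.
The functions $h,h'$ run independently through $\cH$ and are harmonic in $D$.

\begin{lemma}\label{lem:rho}
If \eqref{eq:H} holds, then $\rho_1=\rho_2$, $\phi_1=\phi_2$, $\gamma_1=\gamma_2$ and $\bb_1=\bb_2$.
\end{lemma}
\begin{proof}
Let $Q_j:=\rho_j\sR_{\Cow,j}$.
Then
\begin{align*}
\int Q_1(\bff+\be)\cdot(\bff'+\be')\dd\bx&=\int\rho_1\bu\cdot(\bff'+\be')\dd\bx,\\
\int Q_2(\bff+\be)\cdot(\bff'+\be')\dd\bx&=\int(\bff+\be)\cdot\rho_2\bu'\dd\bx.
\end{align*}
On the right, the terms with $\be'$ and $\be$ are equal since $\Pi$ is symmetric.
The terms with $\bff'$ and $\bff$ are equal by \eqref{eq:H}.
The series $Q_1-Q_2$ consists of differential operators whose coefficients lie in $L^2$ and vanish in $U$.
Therefore
\begin{align}\label{eq:Q}
\int(Q_1-Q_2)\be\cdot\be'\dd\bx=0.
\end{align}
The Neumann series gives $Q_j=\rho_jm_j^{-1}+2i\omega\rho_jm_j^{-1}J_jm_j^{-1}+O(\omega^{-2\tau})$, and
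\begin{align*}
\frac{\rho_1}{m_1}-\frac{\rho_2}{m_2}=-\frac{\omega^2(\rho_1-\rho_2)+i\omega^{1+\alpha}(\rho_1\gamma_2-\rho_2\gamma_1)}{m_1m_2}.
\end{align*}
If the numerator were not $O(\omega)$, the leading coefficient of $Q_1-Q_2$ would be the multiplication by a function $t\neq0$.
By \eqref{eq:e}, \eqref{eq:Q} and Lemma~\ref{lem:fourier} this is impossible.
Since $\alpha\neq1$, we obtain $\rho_1=\rho_2$, hence $\phi_1=\phi_2$, and for $\alpha>0$ also $\gamma_1=\gamma_2$.
In all cases $a_1=a_2$.

The field $\bj:=\rho(\bb_1-\bb_2)$ is divergence-free, and we now have
\begin{align*}
(Q_1-Q_2)\bv=i\eps^2\omega^{1-2\tau}\big(t\bv+2a\,\partial_\bj(a\bv)+o(1)\big),\qquad t:=\rho(\gamma_1-\gamma_2).
\end{align*}
After an integration by parts the leading coefficient of \eqref{eq:Q} gives
\begin{align*}
\int t\,\nabla h\cdot\nabla h'+a^2\big(\partial_\bj\nabla h\cdot\nabla h'-\nabla h\cdot\partial_\bj\nabla h'\big)\dd\bx=0.
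\end{align*}
By Lemma~\ref{lem:fourier}, $\hat t(\xi)+2\eta\cdot\widehat{a^2\bj}(\xi)=0$ for all $\eta\in\mathbb S_\xi$.
Comparing $\eta$ and $-\eta$ we see that $t=0$ and that $\widehat{a^2\bj}(\xi)$ is parallel to $\xi$.
Since $\hat\bj(\xi)$ is orthogonal to $\xi$, it follows that $\int a^2|\bj|^2\dd\bx=0$.
\end{proof}

We turn to the sound speed.
Let $\kappa:=3$ for $\alpha<1$ and $\kappa:=-1$ for $\alpha>1$.
We define the shear, the local angular velocity and a tidal tensor by
\begin{align*}
S:=(\sym\nabla\bb)^\circ,\qquad\tilde\Omega:=\Omega+\tfrac12\curl\bb,\qquad
M:=\big(\sym\nabla\bg+\hess(\phi)+\kappa\,\tilde\Omega\otimes\tilde\Omega\big)^\circ.
\end{align*}
For $\alpha=0$ the effects of $\nabla\gamma$ and $S$ are of the same order in $\omega$.
To separate them we use the condition
\begin{align}\label{eq:separate}
\alpha>0\qquad\text{or}\qquad|\nabla\gamma||S|=0\ \text{ in }D.
\end{align}
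The second alternative holds e.g.\ if $\gamma$ is constant on $\supp\bb$.

\begin{lemma}\label{lem:c}
Assume \eqref{eq:H}, \eqref{eq:separate} and $p_1=p_2$.
Then $\nabla\gamma$, $S$ and $M$ vanish in the open set $D_0:=\{c_1\neq c_2\}\subset D$.
\end{lemma}
\begin{proof}
Let $q:=\rho(c_1^2-c_2^2)\in L^2$.
By Lemma~\ref{lem:rho} we have $P_1-P_2=-\rho^{-1}\nabla(q\div\,\cdot\,)$.
From $\sR_2-\sR_1=\sR_2(P_1-P_2)\sR_1$ and \eqref{eq:H} we get
\begin{align}\label{eq:q}
\int_{D_0}q\,\div\bu\,\div\bu'\dd\bx=0.
\end{align}
We multiply $\bu$ and $\bu'$ by $\eps^{-2}\omega^{2\tau}$, so that $\bu=a\nabla h+o(1)$ in $D$ by \eqref{eq:u}.
In $D$ we have $P_1\bu=0$, and by \eqref{eq:K} the divergence of this equation is
\begin{align}\label{eq:div}
m\div\bu=i\omega^{1+\alpha}\nabla\gamma\cdot\bu+2i\omega\div J\bu-\div\big((J^2+L_1-4\pi G\rho)\bu\big).
\end{align}
The same holds for $\bu'$ with $L_2$ in place of $L_1$ and with the signs of $J$, $\bb$, $S$ and $\tilde\Omega$ reversed.
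Splitting $\nabla\bb$ into its trace, its antisymmetric part and $S$, we find for every vector field $\bw$
\begin{align}\label{eq:divJ}
\div J\bw=(\partial_\bb+\tfrac13\div\bb)\div\bw+S:\nabla\bw-\tilde\Omega\cdot\curl\bw.
\end{align}
In particular $\div J\nabla h=S:\hess h$ in $D$.

\emph{Damping and shear.}
Let $\alpha>0$.
By \eqref{eq:div},
\begin{align*}
\div\bu=i\eps\omega^{1+\alpha-\tau}\big(a^2\nabla\gamma\cdot\nabla h+o(1)\big)\quad\text{in }D,
\end{align*}
and likewise for $\bu'$.
We insert this into \eqref{eq:q} and apply Lemma~\ref{lem:rankone} to the pair $(a^2\nabla\gamma,0)$.
It follows that $\nabla\gamma=0$ in $D_0$, so $a$ and $m$ are locally constant there.
Now \eqref{eq:div} gives
\begin{align*}
\div\bu=2i\eps\omega^{1-\tau}\big(a^2S:\hess h+o(1)\big)\quad\text{in }D_0,
\end{align*}
and likewise for $\bu'$ with the opposite sign.
Lemma~\ref{lem:rankone} for the pair $(0,a^2S)$ shows that $S=0$ in $D_0$.
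For $\alpha=0$ we have instead
\begin{align*}
\div\bu&=-i\omega^{-1}\big(\nabla\gamma\cdot\nabla h+2S:\hess h+o(1)\big),\\
\div\bu'&=-i\omega^{-1}\big(\nabla\gamma\cdot\nabla h'-2S:\hess h'+o(1)\big).
\end{align*}
The mixed products vanish by \eqref{eq:separate}, and Lemma~\ref{lem:rankone} for the pair $(\nabla\gamma,2S)$ leads to the same conclusions.

\emph{The tidal tensor.}
The following computations take place in $D_0$, where $\nabla\gamma=0$, $S=0$ and $\Delta h=0$.
There $\curl\partial_\bb\nabla h=-\frac12\hess(h)\curl\bb$ and $\curl(\Omega\times\nabla h)=-\hess(h)\Omega$.
Together with \eqref{eq:divJ} this gives
\begin{align*}
\curl J\nabla h=-\hess(h)\tilde\Omega,\qquad\div J^2\nabla h=\tilde\Omega\cdot\hess(h)\tilde\Omega.
\end{align*}
Further, $L_1\nabla h=-\hess(h)\bg-\hess(\phi)\nabla h$.
Since $\nabla\Delta\phi=-4\pi G\nabla\rho$, the first derivatives of $h$ cancel in
\begin{align*}
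-\div\big((L_1-4\pi G\rho)\nabla h\big)=\big(\nabla\bg+\hess(\phi)\big):\hess h.
\end{align*}
The curl of $P_1\bu=0$ reads $m\curl\bu=2i\omega\curl J\bu+O(1)$.
Since $-4\omega^2m^{-1}=\kappa+1+o(1)$, we deduce
\begin{align*}
-2i\omega\,\tilde\Omega\cdot\curl\bu=(\kappa+1)\,a\,\tilde\Omega\cdot\hess(h)\tilde\Omega+o(1).
\end{align*}
We insert these formulas and \eqref{eq:divJ} into \eqref{eq:div} and obtain
\begin{align*}
\big(m-2i\omega(\partial_\bb+\tfrac13\div\bb)\big)\div\bu=a\,M:\hess h+o(1).
\end{align*}
Hence $\div\bu=\eps\omega^{-\tau}(a^2M:\hess h+o(1))$.
The tensor $M$ does not involve $c$ and is unchanged under reversal, so $\div\bu'$ is given by the same expression with $h'$.
By \eqref{eq:q} and Lemma~\ref{lem:rankone} for the pair $(0,a^2M)$, we conclude that $M=0$ in $D_0$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If a model satisfies \eqref{eq:balance}, $S=0$ and $M=0$ in a ball, then $\rho$ is constant in this ball.
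\end{lemma}
\begin{proof}
The equation $S=0$ says that $\bb$ is a conformal Killing field.
By Liouville's classical description of these fields, $\bb$ is the sum of an affine field and $2(\bk\cdot\bx)\bx-|\bx|^2\bk$ with some $\bk\in\R^3$.
Inserting \eqref{eq:balance} into $M=0$ we see that $\hess(\phi)^\circ$ is a polynomial of degree at most two, and that it is constant if $\bk=0$.
Its divergence equals $\frac23\nabla\Delta\phi=-\frac83\pi G\nabla\rho$.
So $\rho$ is a polynomial of degree $n\leq2$, and it is constant if $\bk=0$.

Suppose that $\bk\neq0$, and let $v\neq0$ be the homogeneous part of $\rho$ of degree $n$.
The terms of degree $n+1$ in $\div(\rho\bb)=0$ give
\begin{align*}
(2n+6)(\bk\cdot\bx)\,v=|\bx|^2\,\bk\cdot\nabla v.
\end{align*}
The irreducible polynomial $|\bx|^2$ must divide $v$, so $n=2$ and $v$ is a constant multiple of $|\bx|^2$.
The identity then reads $10(\bk\cdot\bx)v=2(\bk\cdot\bx)v$, a contradiction.
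\end{proof}

\begin{proposition}\label{prop:formal}
Assume \eqref{eq:H}, and let both models satisfy \eqref{eq:balance} in $D$.
Then $p_1=p_2$.
If also \eqref{eq:separate} holds, then $c_1=c_2$ on $\supp\nabla\rho$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rho} and \eqref{eq:balance} the function $p_1-p_2$ is locally constant in $D$.
It vanishes outside $D$, in particular on the non-empty boundary of each component of $D$.
Hence $p_1=p_2$.
By Lemmas~\ref{lem:c} and \ref{lem:nondeg}, $\nabla\rho$ vanishes in the open set $\{c_1\neq c_2\}$.
\end{proof}

We arrive at our first uniqueness theorem.

\begin{theorem}\label{thm:green}
Let $\alpha\geq0$, $\alpha\neq1$.
Let two models coincide outside an open set $D\subset\R^3$, let $U$ be an open ball disjoint from $D$, and let $I$ be a frequency set.
Assume that
\begin{align*}
\bl\cdot R_1(\omega)(\varphi\bl)=\bl\cdot R_2(\omega)(\varphi\bl)\quad\text{in }U\quad\text{for all }\varphi\in C_0^\infty(U),\ \omega\in I.
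\end{align*}
Then the models have the same $\rho$, $\phi$, $\bb$ and $\gamma$.
If both satisfy \eqref{eq:balance} in $D$, then $p_1=p_2$, and under condition \eqref{eq:separate} also $c_1=c_2$ on $\supp\nabla\rho$.
\end{theorem}
\begin{proof}
For $\varphi,\varphi'\in C_0^\infty(U)$ the function $\omega\mapsto\langle(R_1-R_2)(\omega)\varphi\bl,\varphi'\bl\rangle$ is analytic and vanishes on $I$.
So it vanishes on an unbounded set, and by Lemma~\ref{lem:expansion} all coefficients of its expansion are zero.
This is \eqref{eq:H}, and Lemma~\ref{lem:rho} and Proposition~\ref{prop:formal} apply.
\end{proof}

\section{Uniform regularity in the atmosphere}\label{sec:atmosphere}

From now on $D=B_{r_0}$, and $W:=\R^3\setminus\ol{B_{r_0}}$ is the atmosphere.
The two models coincide in $W$ and, as in \cite{Halla}, the flow vanishes there.
Lemma~\ref{lem:expansion} concerns smooth forces and says nothing about point values of $\cC$.
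To obtain these we exploit that for $\alpha>0$ the damping grows with the frequency.

\begin{lemma}\label{lem:regularity}
Let $\alpha>0$ and let $V\Subset V'\Subset W$ be open.
Let $\bw,\be\in L^2(V')$ and $\bF\in\bigcap_kH^k(V')$ satisfy
\begin{align}\label{eq:system}
P_\Cow\bw=\be+\bF,\qquad\curl\be=0,\qquad\div\be=4\pi G\div(\rho\bw)\qquad\text{in }V'.
\end{align}
Then for each $k$
\begin{align*}
\|\bw\|_{H^k(V)}\lesssim Y:=\|\bw\|_{L^2(V')}+\|\be\|_{L^2(V')}+\|\bF\|_{H^k(V')}.
\end{align*}
The constant is uniform for $\omega\geq1$, and locally uniform for $\omega$ in a complex neighborhood of $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $A:=m-2i\omega\Omega\times+(\Omega\times)^2-\Lambda$ and $\bz:=\nabla\log\rho-c^{-2}\bg$.
The first equation in \eqref{eq:system} is equivalent to
\begin{align}\label{eq:firstorder}
A\bw=\nabla v+\bz v+\be+\bF,\qquad v=c^2\div\bw+\bg\cdot\bw.
\end{align}
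For $\omega>0$ the matrix $A+i\omega^{1+\alpha}\gamma$ is Hermitian.
Hence $A$ is invertible and $\operatorname{Im}(\xi\cdot A^{-1}\xi)>0$ for real $\xi\neq0$.
This persists for nearby complex $\omega$.
As $\omega\to\infty$, the matrix $\omega^\tau A^{-1}$ converges with all derivatives to $\eps aI$.
Thus the scalar operator $\div(\omega^\tau A^{-1}\nabla\,\cdot\,)$ is elliptic, uniformly for $\omega\geq1$.

\emph{An estimate with loss.}
By \eqref{eq:firstorder}, $v$ and $\nabla v$ belong to $H^{-1}(V')$.
So $v\in L^2_{\rm loc}$, and then $v\in H^1_{\rm loc}$.
Suppose that $\bw,\be\in H^j_{\rm loc}$ and $v\in H^{j+1}_{\rm loc}$.
The second equation in \eqref{eq:firstorder} gives $\div\bw\in H^j_{\rm loc}$, and the div-curl system gives $\be\in H^{j+1}_{\rm loc}$.
Then
\begin{align*}
\div(A^{-1}\nabla v)=\div\bw-\div\big(A^{-1}(\bz v+\be+\bF)\big)\in H^j_{\rm loc},
\end{align*}
whence $v\in H^{j+2}_{\rm loc}$ and $\bw\in H^{j+1}_{\rm loc}$.
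So all functions are smooth, and the accompanying interior estimates prove the lemma locally uniformly in $\omega$.
For $\omega\geq1$ each step costs a power of $\omega$.
Hence there is $n=n(k)$ such that for every open $V_1\Subset V'$
\begin{align}\label{eq:crude}
\cN(V_1):=\omega^{\tau/2}\|\bw\|_{H^k(V_1)}+\|v\|_{H^k(V_1)}\lesssim\omega^nY.
\end{align}

\emph{Removal of the loss.}
Let $V_1\Subset V_2\Subset V'$, let $\chi\in C_0^\infty(V_2)$ equal one on $V_1$, and let $|\beta|\leq k$.
Put $\tilde\bw:=\chi\partial^\beta\bw$ and $\tilde v:=\chi\partial^\beta v$.
We apply $A\chi\partial^\beta A^{-1}$ to the first equation in \eqref{eq:firstorder} and $c^{-2}\chi\partial^\beta$ to the second.
The matrices $A\,\partial^\nu(A^{-1})$ are bounded uniformly in $\omega$.
By the div-curl system, the $H^k$-norm of $\be$ near $\supp\chi$ is $\lesssim\|\bw\|_{H^k(V_2)}+Y$.
We thus obtain
\begin{align*}
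A\tilde\bw-\nabla\tilde v=\br,\qquad c^{-2}\tilde v-\div\tilde\bw=s,\qquad\|\br\|+\omega^{\tau/2}\|s\|\lesssim\cN(V_2)+Y,
\end{align*}
where $\|\cdot\|$ is the $L^2$-norm.
An integration by parts yields
\begin{align*}
\int A\tilde\bw\cdot\ol{\tilde\bw}+c^{-2}|\tilde v|^2\dd\bx=\int\br\cdot\ol{\tilde\bw}+\tilde v\,\ol s\dd\bx=:X.
\end{align*}
The imaginary part gives $\omega^{1+\alpha}\|\tilde\bw\|^2\lesssim|X|$, and the real part gives $\|\tilde v\|^2\lesssim|X|+\omega^2\|\tilde\bw\|^2$.
Therefore
\begin{align*}
\omega^\tau\|\tilde\bw\|^2+\|\tilde v\|^2\lesssim\omega^{\tau-1-\alpha}|X|
\lesssim\omega^{-\delta}\big(\cN(V_2)+Y\big)\big(\omega^{\tau/2}\|\tilde\bw\|+\|\tilde v\|\big)
\end{align*}
with $\delta:=1+\alpha-\tau/2=\min\{\alpha,(1+\alpha)/2\}>0$.
Summation over $\beta$ shows that $\cN(V_1)\lesssim\omega^{-\delta}(\cN(V_2)+Y)$.
We iterate this inequality at least $n/\delta$ times on nested sets between $V$ and $V'$, and conclude with \eqref{eq:crude}.
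\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\alpha>0$.
\begin{enumerate}[(i)]
\item For $\omega>\omega_0$ the kernels $\cC_1$ and $\cC_2$ are smooth on $W\times W$ off the diagonal.
Their difference is smooth on all of $W\times W$, and its value at each point is analytic in $\omega$.
\item Let $\sD\in\cA$ and $\mu\in\R$ be such that $(\sC_1-\sC_2)\bff=\omega^{-\mu}(\sD\bff+o(1))$ in $W$ for all $\bff\in C_0^\infty(W)$.
Then, as $\omega\to\infty$, the functions $\omega^\mu(\cC_1-\cC_2)(\cdot,\cdot;\omega)$ converge locally uniformly on $W\times W$ to the kernel of $\sD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\bff\in L^2$ be supported in a fixed compact subset of $W$.
By \eqref{eq:K}, the complex conjugate of $(R_1^*-R_2^*)\bff$ solves \eqref{eq:system} in $W$ for the reversed model, with $\bF=0$.
Similarly $(C_1-C_2)\bff$ solves \eqref{eq:system} with $\be=K_1C_1\bff-K_2C_2\bff$ and $\bF=\Sigma(R_1^*-R_2^*)\bff$.
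In both cases the local $L^2$-norms of $\bw$ and $\be$ are controlled by \eqref{eq:resolvent}.
Let $\chi\in C_0^\infty(W)$ be real.
Two applications of Lemma~\ref{lem:regularity} show that $\chi\rho(C_1-C_2)\chi$ is bounded from $L^2$ to every $H^k$.
This operator is selfadjoint in $L^2$.
Testing it with plane waves, we find that its compactly supported kernel $T_\omega$ satisfies
\begin{align}\label{eq:decay}
|\hat T_\omega(\Xi)|\lesssim(1+|\Xi|)^{-k},\qquad\Xi\in\R^6,
\end{align}
for each $k$, uniformly for $\omega\geq\omega_0+1$.
The holomorphic extension of $C(\omega)$ is $R(\omega)\Sigma R(\ol\omega)^*$, and its adjoint is $C(\ol\omega)$.
So \eqref{eq:decay} also holds locally uniformly in a complex neighborhood of $(\omega_0,\infty)$.
Smoothness and analyticity follow by Fourier inversion.
The same argument applies to $\chi\rho C_j\tilde\chi$ and its adjoint if $\chi,\tilde\chi\in C_0^\infty(W)$ have disjoint supports.

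(ii) Let $T$ be the kernel of $\chi\rho\sD\chi$.
By Lemma~\ref{lem:expansion} there are $\delta>0$ and $n$ with
\begin{align}\label{eq:weak}
|\omega^\mu\hat T_\omega(\Xi)-\hat T(\Xi)|\lesssim\omega^{-\delta}(1+|\Xi|)^n.
\end{align}
Let $\omega_\Xi:=(\omega_0+1)(1+|\Xi|)^{(n+7)/\delta}$.
For $\omega_0+1\leq\omega\leq\omega_\Xi$, estimate \eqref{eq:decay} with large $k$ gives
\begin{align}\label{eq:dominant}
|\omega^\mu\hat T_\omega(\Xi)|\lesssim(1+|\Xi|)^{-7}.
\end{align}
By \eqref{eq:weak} at $\omega=\omega_\Xi$, the function $\hat T$ obeys the same bound.
Then \eqref{eq:weak} shows that \eqref{eq:dominant} holds for $\omega\geq\omega_\Xi$ too.
By dominated convergence $\omega^\mu\hat T_\omega\to\hat T$ in $L^1(\R^6)$, and hence $\omega^\mu T_\omega\to T$ uniformly.
\end{proof}

\section{The passive problem}\label{sec:passive}

By a \emph{patch} we mean a non-empty relatively open subset of a sphere $\partial B_r$ with $r>r_0$.
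We observe on $\Gamma:=\Gamma_+\cup\Gamma_-$, where $\Gamma_\pm$ are patches such that
\begin{align}\label{eq:levels}
a\Sigma=\sigma_\pm\ \text{ on }\Gamma_\pm\qquad\text{with constants }\sigma_+\neq\sigma_-.
\end{align}
Recall that $a\Sigma$ equals $\Sigma$ for $\alpha<1$ and $\Sigma/\gamma$ for $\alpha>1$.
In a spherically symmetric atmosphere \eqref{eq:levels} only asks for two heights at which this known function takes different values.

\begin{lemma}\label{lem:exterior}
Let $v\in H^{-n}(\R^3)$ for some $n$ be harmonic in $W$.
If $v$ vanishes on a patch, or if its derivative in some fixed direction vanishes in $W$, then $v=0$ in $W$.
\end{lemma}
\begin{proof}
For large $|\bx|$ the function $v$ coincides with its convolution with a radial mollifier.
This convolution lies in $H^\infty$, so $v$ tends to zero at infinity.
In the first case $v$ vanishes on a whole sphere by analyticity, outside this sphere by the maximum principle, and in $W$ again by analyticity.
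In the second case we use that each point of $W$ is joined to infinity by a half-line in $W$ parallel to the given direction.
\end{proof}

\begin{lemma}\label{lem:passive}
Let $\alpha>0$, let \eqref{eq:levels} hold and let $I$ be a frequency set.
If
\begin{align}\label{eq:equaldata}
\bl\cdot\cC_1(\bx,\by;\omega)\bl=\bl\cdot\cC_2(\bx,\by;\omega)\bl\qquad\text{for all }\bx,\by\in\Gamma,\ \bx\neq\by,\ \omega\in I,
\end{align}
then
\begin{align}\label{eq:allzero}
(\sR_1^*-\sR_2^*)\bff=0\quad\text{and}\quad(\sC_1-\sC_2)\bff=0\quad\text{in }W\quad\text{for all }\bff\in C_0^\infty(W).
\end{align}
\end{lemma}
\begin{proof}
Let $\bw:=(\sR_1^*-\sR_2^*)\bff$ and $\bv:=(\sC_1-\sC_2)\bff$.
By \eqref{eq:K} these series satisfy in $W$
\begin{align}\label{eq:wv}
\begin{aligned}
\curl P_\Cow^*\bw&=0,&\div P_\Cow^*\bw&=4\pi G\div(\rho\bw),\\
\curl(P_\Cow\bv-\Sigma\bw)&=0,\qquad&\div(P_\Cow\bv-\Sigma\bw)&=4\pi G\div(\rho\bv).
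\end{aligned}
\end{align}
Suppose that \eqref{eq:allzero} fails.
Then there is a largest $\lambda$ such that $\bw=O(\omega^{-\lambda})$ and $\bv=O(\omega^{-\lambda-\tau})$ in $W$ for all $\bff$.
Let $\sB\in\cA$ be the coefficient of $\omega^{-\lambda}$ in $\sR_1^*-\sR_2^*$, and let $\sD\in\cA$ be that of $\omega^{-\lambda-\tau}$ in $\sC_1-\sC_2$.

\emph{Structure of the leading terms.}
We take the coefficient of $\omega^{\tau-\lambda}$ in the first line of \eqref{eq:wv} and that of $\omega^{-\lambda}$ in the second.
They show that
\begin{align*}
\bh:=a^{-1}\sB\bff\qquad\text{and}\qquad\bk:=(\eps a)^{-1}\sD\bff-\Sigma\sB\bff
\end{align*}
are curl-free and divergence-free in $W$.
By mollification this remains true for all distributions $\bff$ with compact support in $W$.
For such $\bff$ the fields $\bh$ and $\bk$ belong to some $H^{-n}$ and are harmonic in $W$.
In particular $\sD\bff=\eps a(\bk+a\Sigma\bh)$ is smooth in $W$.
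We claim that
\begin{align}\label{eq:claim}
\bl\cdot\sD\bff=0\ \text{ on }\Gamma\qquad\Longrightarrow\qquad\sB\bff=\sD\bff=0\ \text{ in }W.
\end{align}
Indeed, let $\bk_\pm:=\bk+\sigma_\pm\bh$.
The function $\bl\cdot\bk_\pm$ vanishes on $\Gamma_\pm$, and so in $W$ by Lemma~\ref{lem:exterior}.
As $\bk_\pm$ is curl-free, $\partial_{\bl}\bk_\pm=\nabla(\bl\cdot\bk_\pm)=0$, and Lemma~\ref{lem:exterior} gives $\bk_\pm=0$ in $W$.
Since $\sigma_+\neq\sigma_-$, this proves \eqref{eq:claim}.

\emph{Use of the data.}
By Lemma~\ref{lem:kernel}(i), the function $\bl\cdot(\cC_1-\cC_2)\bl$ vanishes on all of $\Gamma\times\Gamma$ for an unbounded set of frequencies.
By Lemma~\ref{lem:kernel}(ii), the kernel $\sD(\bx,\by)$ is continuous on $W\times W$, satisfies $\sD(\by,\bx)=\sD(\bx,\by)^*$, and $\bl\cdot\sD(\bx,\by)\bl=0$ on $\Gamma\times\Gamma$.
We apply \eqref{eq:claim} to the point forces $\bff=\bl\,\delta_\by$ with $\by\in\Gamma$, and find that $\sD(\bx,\by)\bl=0$ for all $\bx\in W$.
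By the symmetry of the kernel, $\bl\cdot\sD\bff=0$ on $\Gamma$ for \emph{every} $\bff\in C_0^\infty(W)$.
A second application of \eqref{eq:claim} gives $\sB\bff=\sD\bff=0$ in $W$ for all these $\bff$.
This contradicts the maximality of $\lambda$.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\alpha\neq1$, let $\Omega\in\R^3$, and let $\bl$ be a unit vector.
Let two models in the sense of Definition~\ref{def:model} coincide outside $B_{r_0}$, and let their flows vanish there.
Let $\Gamma_\pm$ be patches which satisfy \eqref{eq:levels}, and let $I$ be a frequency set.
If the line-of-sight cross-covariances agree as in \eqref{eq:equaldata}, then
\begin{align*}
\rho_1=\rho_2,\qquad\phi_1=\phi_2,\qquad\bb_1=\bb_2,\qquad\gamma_1=\gamma_2,\qquad\Sigma_1=\Sigma_2.
\end{align*}
If in addition both models satisfy \eqref{eq:balance} in $B_{r_0}$, then $p_1=p_2$, and $c_1=c_2$ on $\supp\nabla\rho$.
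In particular, if moreover $\rho$ is not constant on any non-empty open subset of $B_{r_0}$, the two models are identical.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:passive} gives \eqref{eq:allzero}.
Taking adjoints we obtain \eqref{eq:H} for any ball $U\subset W$.
Lemma~\ref{lem:rho} and Proposition~\ref{prop:formal} then yield all claims except the one for $\Sigma$.
For $\bff=\varphi\bl$ and $\bff'=\varphi'\bl$ with $\varphi,\varphi'\in C_0^\infty(U)$, the second identity in \eqref{eq:allzero} gives
\begin{align*}
\int\rho\,\big(\Sigma_1\,\sR_1^*\bff\cdot\ol{\sR_1^*\bff'}-\Sigma_2\,\sR_2^*\bff\cdot\ol{\sR_2^*\bff'}\big)\dd\bx=0.
\end{align*}
By the first identity in \eqref{eq:allzero} the integrand vanishes in $W$.
In $B_{r_0}$ we insert \eqref{eq:u} for the reversed models.
The coefficient of $\omega^{-4\tau}$ shows that $\int\rho a^2(\Sigma_1-\Sigma_2)\nabla h\cdot\nabla h'\dd\bx=0$ for all $h,h'\in\cH$.
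Hence $\Sigma_1=\Sigma_2$ by Lemma~\ref{lem:fourier}.
\end{proof}

We add two variants.
The first concerns an atmosphere with constant $\Sigma$ and $\gamma$, where \eqref{eq:levels} cannot hold.
This occurs for equipartitioned sources, i.e.\ $\Sigma$ proportional to $\gamma$ \cite{Gizon}, if the damping is spatially constant.
The second concerns frequency independent damping.

\begin{proposition}\label{prop:variants}
Let two models coincide outside $B_{r_0}$, let their flows vanish there, and let $I$ be a frequency set.
The conclusions of Theorem~\ref{thm:main} also hold in each of the following cases.
\begin{enumerate}[(i)]
\item We have $\alpha>0$, $\alpha\neq1$ and $\Omega\neq0$, the functions $\Sigma$ and $\gamma$ are positive constants in $W$, and for $\omega\in I$ the matrices $\cC_1$ and $\cC_2$ agree at all pairs of distinct points of a single patch $\Gamma$.
\item We have $\alpha=0$, the patches $\Gamma_\pm$ satisfy \eqref{eq:levels}, and for $\omega\in I$ the distributions $\bl\cdot\cC_1\bl$ and $\bl\cdot\cC_2\bl$ agree on $V\times V$, where $V\subset W$ is an open neighborhood of $\Gamma_+\cup\Gamma_-$.
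For the conclusion on the sound speed we assume \eqref{eq:separate}.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to establish \eqref{eq:allzero}.
We follow the proof of Lemma~\ref{lem:passive}.

(i) This time let $\lambda$ be maximal with $\bw=O(\omega^{-\lambda})$ and $\bv=O(\omega^{1-2\tau-\lambda})$ in $W$ for all $\bff$, and let $\sB,\sD$ be the corresponding coefficients.
In $W$ we have $P_\Cow^*=\ol m-2i\omega\Omega\times+O(1)$, and $\ol m$ does not depend on $\bx$.
By the first line of \eqref{eq:wv}, $\sB\bff$ is curl-free and divergence-free, and
\begin{align*}
\curl\bw=\omega^{1-\tau-\lambda}\big(-2i\ol\eps a\,\partial_\Omega\sB\bff+o(1)\big),\qquad\div\bw=o(\omega^{1-\tau-\lambda}).
\end{align*}
The second line of \eqref{eq:wv} then gives $\curl\sD\bff=-2ia^2\Sigma\,\partial_\Omega\sB\bff$ and $\div\sD\bff=0$.
So $\sD\bff$ is harmonic in $W$.
If it vanishes on $\Gamma$, then Lemma~\ref{lem:exterior} gives first $\sD\bff=0$ and then, since $\partial_\Omega\sB\bff=0$, also $\sB\bff=0$ in $W$.
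This replaces \eqref{eq:claim}, and we conclude as before with point forces in all directions.

(ii) The proof of \eqref{eq:claim} did not use $\alpha>0$.
Let $\varphi\in C_0^\infty(V)$.
By analyticity and Lemma~\ref{lem:expansion} the data give $\bl\cdot\sD(\varphi\bl)=0$ in $V$.
Hence $\sD(\varphi\bl)=0$ in $W$ by \eqref{eq:claim}.
The operator $\sD$ is symmetric on $C_0^\infty(W)$ with respect to $\langle\cdot,\cdot\rangle$.
So $\bl\cdot\sD\bff=0$ in $V$ for all $\bff\in C_0^\infty(W)$, and \eqref{eq:claim} yields the contradiction.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that local passive measurements of a single displacement component determine a smooth subsonic stellar model globally, within the full equations \eqref{eq:PDE} and without symmetry.
The power law for the damping has to describe the star only in the observed band, because the passage to high frequencies is an analytic continuation within the model.

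Several questions are not answered here.
Our proof gives no stability estimate and, in contrast to the scalar results \cite{AHN,AN}, it needs infinitely many frequencies.
It relies on the term $\nabla\psi$ and says nothing about the Cowling approximation.
The exponent $\alpha=1$ is excluded.
The sound speed is not shown to be determined in a region of exactly constant density in which $\nabla\gamma$, $S$ and $M$ all vanish, nor for $\alpha=0$ when \eqref{eq:separate} fails.
Finally, it would be of interest to know whether line-of-sight data on a single patch suffice.

\end{document}
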